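\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\Ho}{\mathsf{H}}
\newcommand{\Xin}{X_{\rm in}}
\newcommand{\Xup}{X_{\rm up}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\title{Divergence of the Post-Newtonian Series for Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

A compact binary loses energy to gravitational waves, and the rate of
this loss governs the phase of the signal seen by a detector. The
standard analytical description of the energy flux is the post-Newtonian
(PN) expansion in the orbital velocity $v$. When one body is much lighter
than the other, black hole perturbation theory defines this expansion to
all orders, and one can ask whether it converges.

In the workshop report of Iyer and Kokkotas \cite{IK}, Sasaki raised this
question and asked how useful it would be to go beyond the 4PN order then
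available. We answer it for a particle on a circular orbit around a
Schwarzschild black hole. {\em The PN series of the total flux at infinity
diverges for every $v>0$.} We obtain the growth rate of its coefficients,
and show that a suitable truncation is nevertheless extremely accurate at
small $v$.

We first review earlier work and state the results. We then write the flux
in one multipole as an analytic function of two independent variables,
$v$ and its logarithm, and locate the singularities of this function for
high multipoles. Finally we add up their contributions and show that they
do not cancel. The argument is analytical throughout.

\section{Black Hole Perturbations: Does the Series Converge?}

Let the particle have mass $\mu$ and angular velocity $\Omega$, let the
hole have mass $M$, and put $v=(M\Omega)^{1/3}$. The flux at infinity,
divided by its Newtonian value $\frac{32}{5}(\mu/M)^2v^{10}$, has the
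expansion
\begin{equation}
\eta(v)=\sum_{\ell\ge2}\sum_{m=1}^{\ell}\eta_{\ell m}(v)
\sim\sum_{n\ge0}v^nP_n(\log v). \label{PN}
\end{equation}
Each $P_n$ is a polynomial, obtained by adding the expansions of the
finitely many modes with $2\ell-4\le n$.

{\sf Fujita} \cite{Fuj} computed (\ref{PN}) through $n=44$ by the method
of Mano, Suzuki and Takasugi \cite{MST}. {\sf Simone, Leonard, Poisson and
Will} \cite{SLPW} kept only the Newtonian part of each multipole and found
convergence for $v<2/e$. {\sf Leonard and Poisson} \cite{LP} found the
same range with corrections through 1.5PN. The full series is commonly
treated as asymptotic \cite{FS}, and its known terms have been compared
with numerical fluxes \cite{YB,Sun}. Finitely many terms cannot, however,
decide convergence.

The closest work is that of {\sf Parra-Martinez and Zhou} \cite{PZ}, who
used the factorisation of \cite{CNFM} to compute the modes
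$\ell=m=2,\dots,5$ to 500PN. From the coefficients they inferred a finite
domain of convergence, $v^2<0.3246$ for the Schwarzschild quadrupole.
They traced its boundary to the branch point at which the renormalised
angular momentum $\nu$ reaches $\ell-\frac12$, although the exact waveform
is regular there. The same breakdown is noted in \cite{Cip}. This
mechanism for a single mode is the one at work below. What we add is a
proof for high multipoles, with estimates uniform in $\ell$ and $m$, and
the sum over all modes, for which no domain of convergence survives.

We shall prove the following.
\begin{itemize}
\item[(I)] There are numbers $\Lambda_n>0$ with
\begin{equation}
\Lambda_n^{1/n}=(1+o(1))\left(\frac{5n}{4e\log n}\right)^{1/6}
\label{growth}
\end{equation}
such that, as $n\to\infty$, uniformly for $L$ in compact subsets of
$\mathbb C$,
\begin{equation}
\frac{P_n(L)}{\Lambda_n}=
\begin{cases}e^{-L}+o(1),& n\equiv2 \pmod 3,\\ o(1),&\text{otherwise.}
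\end{cases}\label{main}
\end{equation}
Hence the terms of (\ref{PN}) are unbounded for every $v>0$. By Cauchy's
formula in $L$, the power series multiplying any fixed power of $\log v$
also has radius of convergence zero.

\item[(II)] Replace $\log v$ by a fixed number $L$. The series of every
single mode has a positive radius of convergence in $v$. For $m=\ell$ this
radius is $(1+o(1))\,(2/(15\ell))^{1/6}$ as $\ell\to\infty$.

\item[(III)] The series (\ref{PN}) is asymptotic to the exact flux.
Moreover there is a constant $\alpha>0$ such that, for small $v$ and
$N=\lfloor v^{-6}\log(1/v)\rfloor$,
\begin{equation}
\Big|\eta(v)-\sum_{n\le N}v^nP_n(\log v)\Big|\le v^{\alpha/v^6}.
\label{trunc}
\end{equation}
\end{itemize}

The growth (\ref{growth}) is very slow, and does not conflict with the
good behaviour of the known terms. The results concern the unresummed
series at leading order in $\mu/M$. We make no claim for Kerr black holes
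or for comparable masses.

\section{The Flux in One Multipole}

We use units with $2M=1$ and write
\[
f=1-\frac1r,\qquad r_0=\frac1{2v^2},\qquad \omega=2mv^3,\qquad
z=\omega r,\qquad \lambda=\ell+\tfrac12,\qquad b=\frac\omega\lambda .
\]
The Regge--Wheeler equation is
\begin{equation}
f(fX')'+\Big[\omega^2-f\Big(\frac{\ell(\ell+1)}{r^2}-\frac3{r^3}\Big)\Big]X=0 .
\label{RW}
\end{equation}
Its Wronskian $W(X_1,X_2)=f(X_1X_2'-X_2X_1')$ is constant. With
$s=\log r$ and $X=(r/f)^{1/2}w$ it becomes
\begin{equation}
w_{ss}=(Q+g)w,\qquad Q=\lambda^2\Big(\frac1f-\frac{b^2r^2}{f^2}\Big),\qquad
g=-\frac{17}{4(r-1)}-\frac1{4(r-1)^2}. \label{weq}
\end{equation}
Let $\Xin$ be a solution behaving as a multiple of $(r-1)^{-i\omega}$ at
the horizon. Let $\Xup$ be the solution with $\Xup\sim e^{iz}z^{i\omega}$
as $z\to\infty$, $0\le\arg z\le\pi$.

We take the source from the literature (\cite{Poi}; Eqs.\ (2.9)--(2.11) of
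\cite{Fuj}). Up to a constant, the flux in a mode is
$|\mathcal TR/(\omega^2r_0^2B^{\rm inc})|^2$. Here $R$ is the ingoing
Teukolsky function, $B^{\rm inc}$ is its incident amplitude, and at $r=r_0$
\begin{align*}
\sqrt{1-3v^2}\;\mathcal TR={}&\Big[\beta_0+2i\beta_1\Big(1+\frac{iz}{2f}\Big)
-\frac{i\beta_2z}{f^2}\Big(1-v^2+\frac{iz}2\Big)\Big]R\\
&-\Big[i\beta_1-\beta_2\Big(1+\frac{iz}f\Big)\Big]rR'-\tfrac12\beta_2r^2R'' .
\end{align*}
With $Y_j={}_{-j}Y_{\ell m}(\pi/2,0)$, which is real, the coefficients are
\[
\beta_0=\tfrac12\sqrt{(\ell-1)\ell(\ell+1)(\ell+2)}\,Y_0,\quad
\beta_1=\sqrt{(\ell-1)(\ell+2)}\,vY_1,\quad \beta_2=v^2Y_2 .
\]
The Chandrasekhar transformation \cite{Poi,ST} gives
$R=r^2f(f\partial_r+i\omega)f^{-1}(f\partial_r+i\omega)(rX)$ and, for
$\omega>0$,
\[
|B^{\rm inc}|=\frac{|c_0W(\Xin,\Xup)|}{8\omega^3},\qquad
c_0=(\ell-1)\ell(\ell+1)(\ell+2)-6i\omega .
\]
Since $\omega^2/(r_0^2v^{10})=16m^2$, there is an absolute constant $K>0$
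such that
\begin{equation}
\eta_{\ell m}=\left|\frac{\cL\Xin}{W(\Xin,\Xup)}\right|^2,\qquad
\cL X=\frac{2Km}{c_0r_0}\,\mathcal TR . \label{mode}
\end{equation}

After use of (\ref{RW}), $\cL X$ is a combination of $X$ and $rX'$ at
$r_0$ whose coefficients are holomorphic for $|v|\le\frac14$. Put
$\|X\|=|X|+|rX'|/\lambda$ at $r_0$, and $\hat Y=\max_j|Y_j|$. At $r_0$ we
have $|z|\le\lambda|v|$. Equation (\ref{RW}) then gives
$r^jX^{(j)}=O(\lambda^j\|X\|)$ for $j\le4$, and
$R/r=\lambda^2[X+O((|v|+1/\lambda)\|X\|)]$. Therefore, uniformly in $\ell$
and $m$,
\begin{equation}
\cL X=Km\big[Y_0X(r_0)+O\big((|v|+1/\lambda)\hat Y\|X\|\big)\big].
\label{Lest}
\end{equation}
The addition theorem gives $\hat Y^2\le(2\ell+1)/4\pi$. For $m=\ell$ one has
$Y_j^2=(2\ell+1)!/[4\pi\,4^\ell(\ell+j)!(\ell-j)!]$, so in that case
$\hat Y^2=Y_0^2\sim\sqrt\ell/(2\pi^{3/2})$.

\section{Logarithms and Monodromy}\label{sec:log}

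Let $\Mo$ be the monodromy of (\ref{RW}) around both finite singular
points: $(\Mo X)(r)=X(re^{2\pi i})$ for $|r|>1$. It has determinant one,
and its eigenvalues are the numbers $e^{\pm2\pi i\nu}$ of the
Mano--Suzuki--Takasugi method \cite{Cas,Nas}. As in Floquet theory, we use
its logarithm to separate off the multivaluedness. For complex $v$ and
$L$ define
\begin{equation}
Z(v,L)=\frac{\cL(\Mo^{\tau_1}\Xin)}{W(\Xin,\Mo^{\tau_2}\Xup)},\qquad
\tau_1=\frac{-2L-\log 2r_0}{2\pi i},\quad
\tau_2=\frac{3L-\log(\omega/2m)}{2\pi i}. \label{Z}
\end{equation}
Here $\Mo^\tau=\exp(\tau\log\Mo)$, with the principal logarithm for small
$\omega$.

Adding $2\pi i$ to $\log r_0$ inserts a factor $\Mo$ in the numerator and
lowers $\tau_1$ by one. Adding $2\pi i$ to $\log\omega$ replaces $\Xup$ by
$\Mo\Xup$ and lowers $\tau_2$ by one. Thus $Z$ is single valued in $v$, and
we may always take the arguments of $r_0$ and $\omega$ to be bounded. It
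does not depend on the normalisation of $\Xin$. For any function $F$ write
$F^*(v,L)=\overline{F(\bar v,\bar L)}$, with conjugate branches, and set
\[
\eta_{\ell m}(v,L)=Z(v,L)\,Z^*(v,L).
\]
For $v>0$ and $L=\log v$ both $\tau_j$ vanish and we recover (\ref{mode}).

Fix $\ell$ and $m$ for the rest of this section. At $\omega=0$ the solution
$\Xin$ is the polynomial $r^3\,{}_2F_1(2-\ell,\ell+3;5;r)$ of degree
$\ell+1$, and a second solution is $r^{-\ell}$ times a power series in
$1/r$. Both are single valued for $|r|>1$. Hence $\Mo=1+O(\omega)$ on
Cauchy data at $r=2$. In the variable $z$, equation (\ref{RW}) and $\Xup$
are again holomorphic at $\omega=0$. There the equation is the
Riccati--Bessel equation, whose solutions are single valued, and
$\Xup\propto zh^{(1)}_\ell(z)$. Hence $\Mo=1+O(\omega)$ on Cauchy data at
$z=1$ as well.

Now suppose that
\begin{equation}
|v|^3(1+|L|)<\delta, \label{small}
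\end{equation}
so that $\omega\tau_j\to0$ as $\delta\to0$. The data of $\Mo^{\tau_1}\Xin$
at $r=2$ then tend to those of the polynomial. The data of
$\Mo^{\tau_2}\Xup$ at $z=1$ tend to those of the Hankel solution. Between
these points (\ref{weq}) reads
$w_{ss}=[\lambda^2+O(|r|^{-1}+|z|^2)]w$. The perturbation has a bounded
integral in $s$, concentrated near the two ends. Variation of constants
therefore gives, at $r_0$ and together with first derivatives,
\[
\Xin,\ \Mo^{\tau_1}\Xin=(k_1+o(1))\,r^{\ell+1},\qquad
\Mo^{\tau_2}\Xup=(k_2+o(1))\,z^{-\ell},
\]
with $k_1k_2\neq0$. For $\delta$ small, the denominator of (\ref{Z}) is thus
comparable to $\omega^{-\ell}$, and
$Z=O(r_0^{\ell+1}\omega^\ell)=O(v^{\ell-2})$.

It follows that $\eta_{\ell m}(v,L)$ is holomorphic and $O(v^{2\ell-4})$
throughout (\ref{small}), including $v=0$. By Cauchy's estimate its
coefficient of $v^n$ is an entire function of $L$ of size
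$O((1+|L|)^{n/3})$, hence a polynomial. With $L=\log v$ this Taylor series
is the PN expansion of the mode. This proves the first part of (II), and
gives
\begin{equation}
P_n(L)=\sum_{\ell\le n/2+2}\ \sum_{m=1}^\ell\frac1{2\pi i}
\oint\eta_{\ell m}(v,L)\,\frac{dv}{v^{n+1}}, \label{cauchy}
\end{equation}
where each integral is over a small circle.

\section{High Multipoles}

From now on $\ell\ge\ell_0$ is large, and constants are independent of
$\ell$ and $m$. The relevant frequency variable is
\begin{equation}
\sigma=\frac{15\omega^2}{8\lambda}=\frac{15m^2v^6}{2\lambda}. \label{sigma}
\end{equation}
We assume that $|b|$ is below a small constant, and that either
$|\sigma|\le7$ or $\omega>0$. All arguments stay in a fixed bounded range.

\subsection{The two solutions}

Put $r=\cosh^2(\chi/2)$. Then
$\sqrt Q\,ds=\lambda(1-b^2r^2/f)^{1/2}d\chi$, and the coefficient of
$d\chi$ is even and holomorphic on $\frac12\le|\chi|\le2$. Let
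$\xi=\lambda(\chi+O(b^2))$ be its odd primitive, continued from $\chi=1$
to large $r$, and let
\[
E_\pm=(r/f)^{1/2}Q^{-1/4}e^{\pm\xi}.
\]
These functions are real for real $b^2$ and real $\chi$ near $1$, so
$E_\pm^*=E_\pm$. Also $W(E_+,E_-)=-2$. We write $X\simeq cE_\pm$ when $X$
and $X'$ agree with $cE_\pm$ and $cE_\pm'$ up to factors $1+O(1/\lambda)$.

The function $u=Q^{1/4}w$ obeys $u_{\xi\xi}=(1+\psi)u$, where
\[
\psi\,d\xi=[gQ^{-1/2}-Q^{-1/4}(Q^{-1/4})_{ss}]\,ds .
\]
We use the Liouville--Green estimate \cite{Olv} in the following form.
{\em The relation $X\simeq cE_\pm$ propagates along any path on which
$\int|\psi\,d\xi|=O(1/\lambda)$ and on which $\pm{\rm Re}\,\xi$ never falls
more than a constant below an earlier value.} Indeed $e^{\mp\xi}u$ obeys a
Volterra equation with kernel
$\pm\frac12(1-e^{\mp2(\xi-\xi')})\psi(\xi')=O(|\psi|)$, and Gronwall's
inequality applies.

Fix a large constant $J$. On the annulus $J\le|r|\le1/(J|b|)$ we have
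\[
\sqrt Q=\lambda\big[1+O(|r|^{-1}+|br|^2)\big],\qquad
|\psi\,d\xi|\le C\lambda^{-1}(|r|^{-1}+|br|^2)\,|ds| .
\]
In particular $\xi=\lambda\log r+O(\lambda)$ there. One turn increases
$\xi$ by $2\pi ia$, where $a$ is the constant term in the Laurent series of
$\sqrt Q=\lambda(f^{-1/2}-\frac12b^2r^2f^{-3/2}-\cdots)$. Thus
\begin{equation}
a=\lambda\big(1-\tfrac{15}{16}b^2+O(b^4)\big). \label{period}
\end{equation}
This is the known eikonal value of $\nu+\frac12$ \cite{ILPZ,BD}. It is real
for $\omega>0$, and equals $\lambda-\sigma/2+O(1/\lambda)$ for
$|\sigma|\le7$. In both cases ${\rm Im}\,a=O(1)$. The level curves of
${\rm Re}(\xi/a)$ are nearly circles, and ${\rm Re}\,\xi$ varies by $O(1)$
along a bounded number of turns. These curves are therefore admissible
paths for both signs.

Consider the ray $r=ip/b$ with $p>0$ and $|r|\ge J$, on which
$z=i\lambda p$. There ${\rm Re}\sqrt Q>0$, and
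$|\psi\,d\xi|\le C\lambda^{-1}p^{-2}dp$ for $p\ge1/J$. The solution $\Xup$
is recessive as $p\to\infty$. We propagate it inwards along the ray, then
along level curves, then inwards along the positive real axis to $\chi=1$.
On all these paths $\Xup\simeq cE_-$, where
$c(\omega)=\lim_{p\to\infty}\Xup/E_-$.

Continue further along the polygon $\chi:1\to i\to-1$, on which
${\rm Re}\,\xi$ decreases. In the $r$ plane this is one anticlockwise turn
around the horizon. It reverses the sign of $\xi$. It also multiplies the
prefactor of $E_-$ by $-i$, since that prefactor is $f^{-1/4}$ times a
single valued function. If $\Ho$ denotes the monodromy of this turn, we
obtain $\Ho\Xup\simeq-icE_+$ at $\chi=1$.

The eigenvalues of $\Ho$ are $h^{\pm1}$, where $h=e^{2\pi\omega}$ belongs
to the ingoing solution. By the Cayley--Hamilton theorem we may normalise
\begin{equation}
\Xin=(\Ho-h^{-1})\Xup . \label{Xin}
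\end{equation}
This also continues $\Xin$ analytically through the points where
$h=h^{-1}$. At $\chi=1$ the second term is smaller than the first by a
factor $e^{-2\lambda(1+O(b))}$. We now propagate outwards along the real
axis and then along level curves. On $2J\le|r|\le1/(2J|b|)$ the result is
\begin{equation}
\Xin\simeq-icE_+,\qquad \Xup\simeq cE_-,\qquad
W:=W(\Xin,\Xup)=2ic^2\big(1+O(1/\lambda)\big). \label{wkb}
\end{equation}

\subsection{Normalisation}

On the ray, expansion in $1/r=-ib/p$ gives
\[
\frac{\sqrt Q}\lambda=f^{-1/2}+\big(\sqrt{1+p^2}-1\big)
+\frac1{2r}\Big(\frac{1+2p^2}{\sqrt{1+p^2}}-1\Big)
+O\Big(\frac{\min(p,p^2)}{|r|^2}\Big).
\]
We integrate with $ds=dp/p$, starting at $|r|=J$, where
$\xi=\lambda\chi+O(\lambda b^2)$. As $p\to\infty$ the first three terms
give $\log(4ip/b)$, $p-1-\log(p/2)$ and $-ib(\log p+\kappa)$ respectively,
where $\kappa$ is a real constant. The total error in $\xi/\lambda$ is
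$O(|b|^2\log(1/|b|))$. Comparison with
$\Xup\sim e^{-\lambda p}(i\lambda p)^{i\omega}$ yields
\[
\log c=\tfrac12\log\omega+\lambda\log\frac{8i}{eb}
+i\omega(\log\lambda-\kappa)-\frac{\pi\omega}2
+O\Big(1+\lambda|b|^2\log\frac1{|b|}\Big).
\]
Thus $|c|=e^{O(\lambda)}|\omega|^{1/2}|b|^{-\lambda}$. For
$\frac12\le|\sigma|\le7$ we have the sharper relation
\begin{equation}
\log(cc^*)=2\lambda\log\frac8{eb}-\pi\omega+O(\log\lambda). \label{cc}
\end{equation}

For small $|v|$ the orbit lies in the region of (\ref{wkb}), because
$|br_0|\le|v|$. Put $Z_{\rm in}=\cL\Xin/W$ and $Z_{\rm up}=\cL\Xup/W$. Then
(\ref{Lest}) and (\ref{wkb}) give
\begin{equation}
|Z_{\rm in}|\le C^\ell|v|^{\ell-2},\qquad
|Z_{\rm up}|\le C^\ell|v|^{5\ell}. \label{size}
\end{equation}
Since $E_+E_-=(1+O(v^2))/(2\lambda v^2)$ at $r_0$, they also give
\begin{equation}
Z_{\rm up}Z_{\rm in}^*=\frac{iK^2m^2}{8\lambda v^2\,cc^*}
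\Big[Y_0^2+O\big((|v|+1/\lambda)\hat Y^2\big)\Big]. \label{prod}
\end{equation}

\subsection{The monodromy matrix}

Let $|\sigma|\le7$, and write
\[
\Mo\Xin=A\Xin+G\Xup,\qquad \Mo\Xup=B\Xin+D\Xup .
\]
The entries are ratios of Wronskians. From (\ref{period}) and (\ref{wkb}),
\begin{equation}
A=e^{-i\pi\sigma+O(1/\lambda)},\qquad D=e^{i\pi\sigma+O(1/\lambda)},\qquad
|B|\le C^\ell|b|^{2\lambda}. \label{AD}
\end{equation}
For the last bound we evaluate $B=W(\Mo\Xup,\Xup)/W=O(e^{-2\xi})$ at the
outer edge of the annulus. We always use the logarithms of $A$ and $D$
displayed in (\ref{AD}).

The remaining entry follows from an exact identity. By (\ref{Xin}),
$\Ho^{-1}\Xin=h^{-1}\Xin$ and $\Ho^{-1}\Xup=h\Xup-\Xin$. Hence
${\rm tr}(\Mo\Ho^{-1})=A/h+hD-G$. But $\Mo\Ho^{-1}$ is a monodromy around
$r=0$ alone. The exponents there are $-1$ and $3$, so its trace is $2$.
Therefore
\begin{equation}
G=hD+A/h-2 . \label{G}
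\end{equation}
This identity will fix the size and the sign of the singular terms, which
are far smaller than the errors in (\ref{wkb}).

\section{Resonances}\label{sec:res}

The eigenvalues of $\Mo$ nearly coincide when $\sigma$ is near an integer.
Consider the disc $|v|^6\le4/(5\lambda)$, on which $|\sigma|\le6$. For each
nonzero integer $k$, we call the six components of the set
$|\sigma-k|<\frac18$ {\em holes}. Assume that
\begin{equation}
|L|\le2\log(1/|v|), \label{Lrange}
\end{equation}
so that $\tau_j=O(\log(1/|v|))$. For $L$ in a given compact set this holds
on the whole disc once $\ell_0$ is large. We write $\cO_j$ for a quantity
bounded by $C^\ell|v|^{j\ell-C}$. Since $|b|\le2|v|^3$, we have
\[
Z_{\rm in}=\cO_1,\qquad GZ_{\rm up}=\cO_5,\qquad BG=\cO_6 .
\]

We first continue $\log\Mo$. Take two discs of small fixed radius about
$e^{\mp i\pi\sigma}$, and define $\log\zeta$ on them by the branches close
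to $\mp i\pi\sigma$. If $v$ is outside the holes, these discs overlap only
for $\sigma$ near zero, where both branches are the principal one. The
eigenvalues of $\Mo$ lie within $O(1/\lambda)$ of the centres. Integration
around the union of the discs therefore continues $\Mo^\tau$
holomorphically:
\[
\Mo^\tau=\frac1{2\pi i}\oint
\frac{\zeta^\tau\,d\zeta}{(\zeta-A)(\zeta-D)-BG}
\begin{pmatrix}\zeta-D&B\\ G&\zeta-A\end{pmatrix}.
\]
On the contour $|\zeta^{\pm\tau_j}|\le|v|^{-C}$. Dropping $BG$ from the
denominator gives, for $\tau=\tau_1,\tau_2$,
\[
(\Mo^\tau)_{11}=A^\tau+\cO_6,\quad (\Mo^\tau)_{22}=D^\tau(1+\cO_6),\quad
(\Mo^\tau)_{21}=G\Big[\frac{A^\tau-D^\tau}{A-D}+\cO_6\Big].
\]
The same integral bounds the divided difference by $|v|^{-C}$.

The denominator of (\ref{Z}) is $W(\Mo^{\tau_2})_{22}$, which is therefore
not zero. So $Z$ is holomorphic on the disc outside the holes, and there
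\begin{gather}
Z=U+\frac V{A-D}+\cO_7,\qquad \eta_{\ell m}=\cO_2, \label{split}\\
U=D^{-\tau_2}A^{\tau_1}Z_{\rm in}=\cO_1,\qquad
V=D^{-\tau_2}(A^{\tau_1}-D^{\tau_1})\,GZ_{\rm up}=\cO_5 .\nonumber
\end{gather}
With the branches fixed on a given hole, $U$ and $V$ extend holomorphically
across it and obey the same bounds. On its boundary
\begin{equation}
\eta_{\ell m}=UU^*+\frac{VU^*}{A-D}+\Big(\frac{VU^*}{A-D}\Big)^*+\cO_8 .
\label{hole}
\end{equation}

Since $A-D=-2i\sin\pi\sigma+O(1/\lambda)$, Rouch\'e's theorem gives exactly
one zero of $A-D$ in each hole. It is simple and lies at
$\sigma=k+O(1/\lambda)$. The residue in $v$ of $VU^*/(A-D)$ there is
$\cO_6$. For bounded $L$, (\ref{cc}), (\ref{prod}) and (\ref{G}) give more
precisely
\begin{equation}
|{\rm Res}|\le\lambda^C\Big(\frac{e|b|}8\Big)^{2\lambda}
e^{2\pi|{\rm Re}\,\omega|+\pi{\rm Re}\,\omega}. \label{resbound}
\end{equation}

The important zero has $k=1$ and $\arg\omega$ near $0$. Its frequency
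$\tilde\omega_\ell$ does not depend on $m$, and it is almost real. To see
this, use
\[
(A-D)^2=({\rm tr}\,\Mo)^2-4-4BG .
\]
The trace is entire in $\omega$. It is real for real $\omega$, because
complex conjugation turns $\Mo$ into $\Mo^{-1}$. Thus
$({\rm tr}\,\Mo)^2-4$ is $\cO_6$ both at $\tilde\omega_\ell$ and at its
conjugate. So $A-D=\cO_3$ at the conjugate point, and
${\rm Im}\,\tilde\omega_\ell=\cO_3$ because the zero is simple. We put
\begin{equation}
\omega_\ell={\rm Re}\,\tilde\omega_\ell
=\sqrt{8\lambda/15}\,\big(1+O(1/\lambda)\big). \label{wl}
\end{equation}
By (\ref{cc}) and Cauchy's estimate, $h/(cc^*)$ changes by a factor
$1+\cO_3$ between $\tilde\omega_\ell$ and $\omega_\ell$.

Let $L$ be bounded, and let $v$ be any of the three solutions of
$2mv^3=\tilde\omega_\ell$, assumed to lie in the disc. Up to factors
$1+O(\lambda^{-1}\log\lambda)$,
\begin{gather*}
A^{\tau_1}=(A^{\tau_1})^*=D^{-\tau_1}=e^L(2r_0)^{1/2},\qquad
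D^{-\tau_2}(D^{-\tau_2})^*=e^{-3L}v^3,\\
G=-h,\qquad \partial_v(A-D)=12\pi i/v .
\end{gather*}
Hence $VU^*=-hve^{-L}Z_{\rm up}Z_{\rm in}^*\,(1+O(\ell^{-1/3}))$. By
(\ref{prod}), at each of the three points
\begin{equation}
{\rm Res}\,\frac{VU^*}{A-D}
=-\frac{K^2m^2e^{2\pi\omega_\ell}}{96\pi\lambda|c(\omega_\ell)|^2}
\Big[Y_0^2e^{-L}+O(\ell^{-1/6}\hat Y^2)\Big]. \label{res}
\end{equation}
The coefficient of $e^{-L}$ is real, so the reflected term in (\ref{hole})
has residues of the same form. Its sign is the same for every $\ell$. This
is what excludes cancellation between multipoles.

\section{The Series at Large Order}

\subsection{Divergence}

We now prove (I), with $L$ in a compact set. We need an elementary
estimate. For fixed $j,q>0$ and fixed real $C$,
\begin{equation}
\max_{\ell_0\le\ell\le n}\ e^{C\ell}\,\ell^{-j\ell/6}
\Big(\frac{15(\ell+C)}{2q}\Big)^{n/6}
=\Big(\frac{15\,n}{2e\,jq\log n}\Big)^{n/6}e^{o(n)}. \label{max}
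\end{equation}
To verify it, put $\ell=tn/\log n$. The logarithm of the expression being
maximised is
\[
\frac n6\Big[\log\frac{15n}{2q\log n}+\log t-jt+o(1)\Big],
\]
uniformly for $t$ in compact subsets of $(0,\infty)$, and the maximum is at
$t=1/j$. Small $t$ cannot compete, since $e^{C\ell}\ell^{-j\ell/6}$ is
bounded. Nor can large $t$, since there $\log\ell\ge(1-o(1))\log n$. The
same calculation shows that for $j=6$ the values of $\ell$ outside the
window
\begin{equation}
\frac n{7\log n}\le\ell\le\frac n{5\log n} \label{window}
\end{equation}
fall short of the maximum by a factor exponentially small in $n$.

Let $v_\ell=(\omega_\ell/2\ell)^{1/3}$. For large $n$ define
\begin{equation}
\Lambda_n=\sum_{\ell\ {\rm in}\ (\ref{window})}
\frac{K^2\ell^2\,Y_{\ell\ell}(\pi/2,0)^2\,e^{2\pi\omega_\ell}}
{16\pi\lambda|c(\omega_\ell)|^2}\;v_\ell^{-n-1}. \label{Lam}
\end{equation}
By (\ref{cc}) and (\ref{wl}) each term equals
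$e^{O(\ell)}\ell^{-\ell}[15(\ell+O(1))/2]^{n/6}$. So (\ref{max}) with $j=6$
and $q=1$ proves (\ref{growth}).

The finitely many modes with $\ell<\ell_0$ contribute $O(C^n)$ to
(\ref{cauchy}), which is $o(\Lambda_n)$. For each other mode we enlarge the
contour to $|v|^6=2q/(15\lambda)$, choosing $q\in[4,6]$ so that this circle
misses the holes. Such a choice exists. On the circle $|\sigma|=qx$ with
$x=m^2/\lambda^2$. Either $4x<\frac78$, or the interval $[4x,6x]$ is longer
than $\frac14$ and contains a point at distance more than $\frac18$ from
every integer.

The original integral equals the integral over the new circle minus the
integrals around the enclosed holes. In the latter we use (\ref{hole}),
where $UU^*$ integrates to zero. There are $O(n^2)$ contributions in all.
A term $\cO_j$ evaluated where $|v|^6\ge2q/(15\lambda)$ contributes at most
the quantity (\ref{max}), and so is exponentially smaller than $\Lambda_n$
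if $jq>6$. By (\ref{sigma}) this disposes of
\begin{itemize}
\item the outer circles, for which $j=2$ and $q=4$;
\item the remainders in (\ref{hole}), for which $j=8$ and $q=\frac78$;
\item the poles with $|k|\ge2$, for which $j=6$ and $q=\frac{15}8$.
\end{itemize}
The poles with $k=\pm1$ have $j=6$ and $|v|^{-6}\le15(\ell+C)/2$. They too
are negligible unless $\ell$ lies in the window (\ref{window}).

Let $\ell$ lie in the window. At all the remaining poles
$|\omega|=\omega_\ell(1+O(1/\lambda))$. So the values of $|b|^{2\lambda}$
agree up to bounded factors, and
\[
|v|^{-n-1}\le e^{O(n/\ell)}v_\ell^{-n-1}\le n^Cv_\ell^{-n-1}.
\]
Up to $O(1)$, the exponent in (\ref{resbound}) is $\pi\omega_\ell$ for
$\omega$ near the negative axis and zero for $\omega$ near the imaginary
axis. By (\ref{cc}) the corresponding exponent in (\ref{Lam}) is
$3\pi\omega_\ell$. These poles therefore contribute at most
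$n^Ce^{-2\pi\omega_\ell}=o(1)$ times the $\ell$th term of (\ref{Lam}).

Only the poles (\ref{res}) and their reflections are left. Relative to the
$\ell$th term of (\ref{Lam}), those with $m<\ell$ contribute at most
\[
C\ell^{1/2}\sum_{m<\ell}(m/\ell)^{n/3}\le C\ell^{3/2}e^{-n/(3\ell)}
\le Cn^{3/2-5/3}=o(1).
\]
Those with $m=\ell$ lie at $v_\ell$ times the three cube roots of unity,
with relative errors $\cO_3=o(1/n)$. Each contributes
$-v^{-n-1}\,{\rm Res}$. The sum of the three phases is $3$ if $3$ divides
$n+1$ and is zero otherwise. The reflected poles double the result.
Comparing (\ref{res}) with (\ref{Lam}) and summing over the window gives
(\ref{main}). This proves (I).

\subsection{Radius of convergence of a mode}

Take $m=\ell$. Section \ref{sec:res} remains valid with $\frac18$ replaced
by any smaller fixed $\epsilon>0$, provided that $\ell_0$ is increased. So
$\eta_{\ell\ell}(v,L)$ is holomorphic for $|\sigma|<1-\epsilon$.

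Now integrate it around the hole with $k=1$ on the positive $v$ axis. By
(\ref{res}) the two residues in (\ref{hole}) add, and their sum has modulus
$e^{O(\ell)}\ell^{-\ell}$. The remainder contributes at most
$C^\ell\ell^{-4\ell/3}$. For large $\ell$ the integral is not zero, so the
Taylor series cannot converge on a disc larger than
$|\sigma|\le1+\epsilon$. Since $\epsilon$ is arbitrary, (\ref{sigma})
completes the proof of (II).

\subsection{Accuracy of truncation}

Let $v>0$ be small. The bound (\ref{size}) holds for $\omega>0$ without
restriction on $\sigma$. Together with Section \ref{sec:log} it gives
$\eta_{\ell m}(v)\le C^\ell v^{2\ell-4}$ for all modes. For fixed $\ell_1$
the modes with $\ell\ge\ell_1$ thus sum to $O(v^{2\ell_1-4})$, while each
of the others equals its convergent expansion. Hence (\ref{PN}) is
asymptotic to the exact flux.

Now put $L=\log v$ and $\rho_\ell=(9\lambda)^{-1/6}$, and take $N$ as in
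(III). The disc of radius $\rho_\ell$ meets no hole, since
$|\sigma|\le\frac56$ on it. Condition (\ref{Lrange}) holds on the disc of
radius $2v$.

If $\rho_\ell\ge2v$, we apply Cauchy's estimate on the circle of radius
$2v$, using (\ref{split}), or Section \ref{sec:log} when $\ell<\ell_0$.
The truncation errors of these modes add up to at most $2^{-N}v^{-C}$.

If $\rho_\ell<2v$, then $\lambda>v^{-6}/576$, and we bound the exact mode
and its truncation separately. The exact mode is at most
$C^\ell v^{2\ell-4}$. By Cauchy's estimate on the circle of radius
$\rho_\ell$, the truncation is at most
\[
(N+1)\,C^\ell(2v)^{2\ell-C}\max\big\{1,(9\lambda v^6)^{N/6}\big\}.
\]
Since $\log y\le y/e$, the last factor is at most
$v^{-3\lambda/(2e)}\le v^{-\ell}$. These modes therefore contribute at most
$(N+1)\sum\ell\,C^\ell v^{\ell-C}$, where the sum runs over
$\lambda>v^{-6}/576$.

Both contributions are below $\frac12v^{\alpha/v^6}$ for small $v$ and any
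fixed $\alpha<1/576$. This proves (\ref{trunc}) and completes the proof of
(III). We have not tried to optimise $\alpha$.

\begin{thebibliography}{99}
\bibitem{IK} B.~R.~Iyer and K.~D.~Kokkotas, {\em Workshop on Gravitational
Waves}, report from ICGC-95 (1996).
\bibitem{Fuj} R.~Fujita, Prog. Theor. Phys. {\bf 128}, 971 (2012),
arXiv:1211.5535.
\bibitem{MST} S.~Mano, H.~Suzuki and E.~Takasugi, Prog. Theor. Phys.
{\bf 95}, 1079 (1996).
\bibitem{SLPW} L.~E.~Simone, S.~W.~Leonard, E.~Poisson and C.~M.~Will,
arXiv:gr-qc/9610058.
\bibitem{LP} S.~W.~Leonard and E.~Poisson, arXiv:gr-qc/9708037.
\bibitem{FS} T.~Futamase and B.~F.~Schutz, Phys. Rev. D {\bf 28}, 2363
(1983).
\bibitem{YB} N.~Yunes and E.~Berti, Phys. Rev. D {\bf 77}, 124006 (2008).
\bibitem{Sun} D.~Sun, B.~Bonga, L.~C.~Stein and G.~Da~Re,
arXiv:2605.20562.
\bibitem{PZ} J.~Parra-Martinez and Z.~Zhou, {\em Priming black-hole
perturbations for the strong field}, arXiv:2612.17318.
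\bibitem{CNFM} A.~Cipriani, A.~Nagar, F.~Fucito and J.~F.~Morales,
arXiv:2602.08833.
\bibitem{Cip} A.~Cipriani, F.~Fucito, J.~F.~Morales, A.~Nagar,
H.~Poghosyan and R.~Poghossian, arXiv:2612.28968.
\bibitem{Poi} E.~Poisson, Phys. Rev. D {\bf 47}, 1497 (1993).
\bibitem{ST} M.~Sasaki and H.~Tagoshi, Living Rev. Relativ. {\bf 6}, 6
(2003).
\bibitem{Cas} A.~Castro, J.~M.~Lapan, A.~Maloney and M.~J.~Rodriguez,
Class. Quantum Grav. {\bf 30}, 165005 (2013).
\bibitem{Nas} Z.~Nasipak, Class. Quantum Grav. {\bf 42}, 165001 (2025),
arXiv:2412.06503.
\bibitem{Olv} F.~W.~J.~Olver, {\em Asymptotics and Special Functions}
(Academic Press, 1974), Chapter 6.
\bibitem{ILPZ} M.~M.~Ivanov, Y.-Z.~Li, J.~Parra-Martinez and Z.~Zhou,
Phys. Rev. Lett. {\bf 135}, 141401 (2025), arXiv:2504.07862.
\bibitem{BD} D.~Bini and G.~Di~Russo, arXiv:2506.14442.
\end{thebibliography}

\end{document}
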